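\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\tor}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
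\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ddim}{ddim}

\title{Arbitrary Invariant Nijenhuis Tensors:\\ Kronecker Pencils and Integrable Geodesic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant Nijenhuis tensor $N$ on a homogeneous space $G/K$ of a compact Lie group defines a Poisson pencil on $T^*(G/K)/G$ and a commuting family $\B$ of invariant functions. Lompert and Panasyuk found when this pencil is Kronecker, assuming that the action on $T^*(G/K)$ is locally free and that $N$ is semisimple with real spectrum. We remove all three assumptions and compute the corank of every member of the pencil. Non-real eigenvalues turn out never to obstruct kroneckerity. When the pencil is not Kronecker, we determine its Jordan part, count the missing integrals and complete $\B$ by polynomials. As a consequence, for every $G/K$ and every $N$ the associated geodesic flow is integrable in the non-commutative sense by integrals polynomial in momenta. Liouville integrability in the same class follows when $N$ has no real eigenvalues, and for eleven of the seventeen rows of Onishchik's table of decompositions.
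\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group and $K$ a closed subgroup. An invariant Hamiltonian on $T^*(G/K)$ commutes with the components of the momentum map $\mu$. Further integrals are sought in the Poisson algebra $\mathcal F$ of invariant functions polynomial in momenta. For the normal metric every element of $\mathcal F$ is an integral, and the geodesic flow is integrable in the non-commutative sense \cite{BJ}. Bolsinov and Jovanovi\'c conjectured that $\mathcal F$ always contains a complete commutative subalgebra, and they call $(G,K)$ an \emph{integrable pair} when it does \cite{BJrev}. Poisson pencils are a principal source of such subalgebras \cite{Bo,MP,Jo}.

Lompert and Panasyuk \cite{LP} obtain a pencil from an invariant Nijenhuis tensor $N$ on $G/K$. The Casimir functions of its generic members generate a commutative algebra $\B\subset\mathcal F$, which is complete exactly when the reduced pencil is Kronecker. Their main result, \cite[Theorem~5.1]{LP}, assumes that
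\begin{enumerate}\itemsep=0pt
\item[(a)] the action of $G$ on $T^*(G/K)$ is generically locally free;
\item[(b)] $N$ is semisimple;
\item[(c)] the spectrum of $N$ is real.
\end{enumerate}
It says that the pencil is then Kronecker if and only if $\ind(\h_\lambda\ltimes\g/\h_\lambda)=\ind\g$ for each eigenvalue $\lambda$. Here $\h_\lambda$ is the subalgebra corresponding to the image of $N-\lambda$. Under this condition they prove integrability of a geodesic flow attached to $N$, and they verify the hypotheses for two series of spaces. The completion of $\B$ when the condition fails is left as a problem in \cite[Section~7]{LP}.

For trivial $K$ the criterion goes back to \cite{Pa}. The index condition is known to mean that $\h_\lambda$ is spherical, by work of Panyushev, Yakimova and Timashev \cite[Section~2]{PY2}, where pencils with trivial $K$ and two eigenvalues are studied. Mykytyuk and Panasyuk \cite{MP2} reduce a non-free action to a locally free action of a smaller group, and \cite{LP} suggests this as a way around (a). We use a variant of that idea, but the answer is stated in terms of the original algebras.

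In this paper $K$ and $N$ are arbitrary. To each $\lambda\in\C$ we attach a Lie algebra $\g_\lambda$, which is $\h_\lambda\ltimes\g/\h_\lambda$ in the semisimple case. The main result, Theorem~\ref{main}, states that the member of the reduced pencil with parameter $\lambda$ has corank
\[
\ind\g_\lambda-\rk\s,
\]
where $\s$ is the generic stabilizer of the action on $T^*(G/K)$. Thus the pencil is Kronecker if and only if $\ind\g_\lambda=\rk\g$ for all eigenvalues. For non-real eigenvalues this equality always holds (Theorem~\ref{nonreal}). Theorem~\ref{jordan} describes the Jordan part of the pencil and gives the exact number of independent functions in $\B$. Theorem~\ref{geod} supplies the missing integrals. It proves non-commutative polynomial integrability with no hypothesis at all, the index condition included, and it reduces Liouville integrability to a condition at each real eigenvalue.

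Section~\ref{s2} introduces $\g_\lambda$ as the fibres of a subalgebra of a current algebra, a point of view familiar from the theory of compatible Lie brackets \cite{GS}. Section~\ref{s3} describes the reduced pencil. The criterion is proved in Section~\ref{s4} and the Jordan part is found in Section~\ref{s5}. Section~\ref{s6} treats geodesic flows, and Section~\ref{s7} says what is left open.

We fix an invariant inner product $\langle\,,\,\rangle$ on $\g$, extend it bilinearly, and put $\m=\kk^\perp$. Subscripts $\kk$ and $\m$ denote components, and $\g^x$ is the centralizer of $x$. A property holds for \emph{generic} $\xi\in\m$ if it holds on a non-empty Zariski open set. We write $\ddim$ for the number of independent functions in a family.

\section{Invariant Nijenhuis tensors and current algebras}\label{s2}

An invariant $(1,1)$-tensor $N$ is given by a $K$-equivariant operator $n\colon\m\to\m$, whose adjoint we denote by $n^*$. The left-invariant tensor on $G$ defined by $0\oplus n$ projects to $N$, and its torsion projects to that of $N$. Hence $N$ is Nijenhuis if and only if, for $x,y\in\m$,
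\begin{equation}\label{nij}
[nx,ny]_\m=n[x,y]_n,\qquad\text{where}\quad [x,y]_n=[nx,y]_\m+[x,ny]_\m-n[x,y]_\m .
\end{equation}
We assume this from now on. Put $\varphi_t=\mathrm{id}_\kk\oplus(t-n)$ and $[x,y]_t=\varphi_t^{-1}[\varphi_tx,\varphi_ty]$. For $x\in\kk$ we have $[x,y]_t=[x,y]$. For $x,y\in\m$, expansion and \eqref{nij} give
\begin{equation}\label{bracket}
[x,y]_t=[(t-n)x,(t-n)y]_\kk+t[x,y]_\m-[x,y]_n .
\end{equation}
So the bracket is polynomial in $t$, and it defines a Lie algebra $\g_\lambda=(\g^\C,[\,,\,]_\lambda)$ for every $\lambda\in\C$. We set $\g_\infty=\g^\C$. If $\lambda\notin\Spec n$, then $\g_\lambda\cong\g^\C$. By semicontinuity $\ind\g_\lambda\ge\rk\g$ for all $\lambda$.

Fix an eigenvalue $\lambda$ and put $\tau=t-\lambda$, $\OO=\C[[\tau]]$, $\g_\OO=\g\otimes_\R\OO$. By \eqref{bracket},
\[
\Lambda_\lambda=\varphi_t\,\g_\OO
\]
is a subalgebra of $\g_\OO$, and $\Lambda_\lambda/\tau\Lambda_\lambda\cong\g_\lambda$. Let $\m_\lambda\subset\m^\C$ be the generalized eigenspace of $n$, with spectral projection $\pi_\lambda$. Then $\Lambda_\lambda$ is the kernel of the map $\rho_\lambda\colon\g_\OO\to\m_\lambda$ given by
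\[
\rho_\lambda(X)=\res_\lambda\,(t-n)^{-1}X_\m=\sum_j(n-\lambda)^j\pi_\lambda(x_j)_\m,\qquad X=\sum_jx_j\tau^j .
\]
In particular $\m_\kappa\subset\Lambda_\lambda$ for $\kappa\ne\lambda$. The constant terms of the elements of $\Lambda_\lambda$ form the subalgebra $\h_\lambda=\kk^\C+(n-\lambda)\m^\C$.

We call $\lambda$ \emph{semisimple} if $n=\lambda$ on $\m_\lambda$. In that case $\Lambda_\lambda=\h_\lambda+\tau\g_\OO$ and $\g_\lambda\cong\h_\lambda\ltimes(\g^\C/\h_\lambda)$, the contraction that appears in \cite{LP}. For real $\lambda$ all these objects are defined over $\R$, and we use the same letters for their real forms.

Compactness forces $\Lambda_\lambda$ to have a large normalizer. The argument is modelled on the normalizer fibration of compact complex homogeneous spaces \cite{Ti}.

\begin{Lemma}\label{norm}
If $\lambda$ is real, then $[\tau\g_\OO,\Lambda_\lambda]\subset\Lambda_\lambda$. If $\lambda$ is not real, then $\Lambda_\lambda$ is normalized by a maximal torus of $G$, and the real algebra $\g$ maps onto $\g_\OO/\Lambda_\lambda$.
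\end{Lemma}

\begin{proof}
Let $m=\dim\m$, so that $\tau^m\g_\OO\subset\Lambda_\lambda$. Put $\mathfrak A=\g[\tau]/(\tau^m)$ in the first case and $\mathfrak A=\g^\C[\tau]/(\tau^m)$ in the second. Let $\Lambda'\subset\mathfrak A$ be the subalgebra defined by $\Lambda_\lambda$. In both cases $\mathfrak A=\g+\Lambda'$; in the second this follows from $\pi_\lambda(v+\bar v)=v$ for $v\in\m_\lambda$.

Let $Y$ be the orbit of $\Lambda'$ in the Grassmannian under the connected group $\operatorname{Int}\mathfrak A$. Since $\Lambda'$ normalizes itself, its $G$-orbit is open in $Y$. That orbit is also compact, so it equals $Y$.

A connected unipotent group has a fixed point in every non-empty compact invariant subset of a projective space: go up a central series, taking limits along one-parameter subgroups. So $\exp\ad(\tau\mathfrak A)$ fixes a point of $Y$. Being normal in $\operatorname{Int}\mathfrak A$, it fixes every point. This proves the first claim.

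In the second case $Y$ is a compact orbit of a complex algebraic group, hence a projective variety. By Borel's fixed point theorem, a Borel subgroup containing a given maximal torus of $G$ fixes a point of $Y$. This point is $G$-conjugate to $\Lambda'$.
\end{proof}

For real $\lambda$ let $W_\lambda\subset\m$ be the generalized eigenspace of $n^*$, and put $\nu=(n^*-\lambda)|_{W_\lambda}$. Note that $\ker\nu=\h_\lambda^\perp$.

\begin{Lemma}\label{realstr}
Let $\lambda$ be real, $\h=\h_\lambda$ and $W=W_\lambda$. Then
\[
[\h,\nu W]=0,\qquad [\h,W]+[\g,\nu W]\subset\ker\nu,\qquad [\g,\nu^2W]=0 .
\]
\end{Lemma}

\begin{proof}
Under the residue pairing, the polar parts annihilating $\Lambda_\lambda$ are the sums $\sum_j\nu^jw\,\tau^{-j-1}$ with $w\in W$. By Lemma~\ref{norm} the algebra $\h+\tau\g_\OO=\Lambda_\lambda+\tau\g_\OO$ normalizes $\Lambda_\lambda$, so it acts on this space. The actions of $u\in\h$ and of $\tau x$, $x\in\g$, show that $[u,w]$ and $[x,\nu w]$ lie in $W$, and that
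\begin{equation}\label{nu}
\nu[u,w]=[u,\nu w],\qquad \nu[x,\nu w]=[x,\nu^2w].
\end{equation}
If $a\in\nu W$ and $\nu a=0$, then $[\g,a]\subset\ker\nu=\h^\perp$, that is, $[\h,a]=0$. The subspace $[\h,\nu W]$ of $\nu W$ is $\nu$-stable. It contains no non-zero $\h$-fixed vector, because $\h$ acts by skew operators. So the nilpotent operator $\nu$ is injective on it, and it is zero.

Now $[\h,W]\subset\ker\nu$ by \eqref{nu}, and $[\g,\nu W]\subset\h^\perp$ by invariance of the inner product. The last claim follows from \eqref{nu} again.
\end{proof}

\section{The reduced bi-Poisson structure and its commuting family}\label{s3}

We identify $\mathcal F$ with $\R[\m]^K$. Up to a sign convention, the canonical Poisson structure $\Pi$ induces the bracket $\{f,g\}(\xi)=\langle\xi,[\nabla f,\nabla g]\rangle$. For generic $\xi\in\m$ put
\[
\s=\kk\cap\g^\xi,\qquad E=\{x\in\m:\langle\xi,[\kk,x]\rangle=0\}.
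\]
The gradients of $\mathcal F$ at $\xi$ span $E$, and therefore $[\s,E]=0$.

Let $\Pi_1=\widetilde N\circ\Pi$, where $\widetilde N$ is the cotangent lift of $N$. For $t\notin\Spec n$ the bivector $t\Pi-\Pi_1$ is the image of $\Pi$ under the transpose of $t-N$; see the proof of \cite[Lemma~4.7]{LP}. Put $L(t)=(t-n^*)^{-1}\xi$ and
\begin{equation}\label{omega}
\omega_t(x,y)=\langle\xi,[x,y]_t\rangle=\langle L(t),[\varphi_tx,\varphi_ty]\rangle,\qquad x,y\in\g^\C .
\end{equation}
It follows that the reduction of $t\Pi-\Pi_1$ at $\xi$ is the form $A_t=\omega_t|_E$. The first expression in \eqref{omega} makes sense for all $t\in\C\cup\{\infty\}$. The form $A_\infty$ is the reduction of $\Pi$, and $A_t=tA_\infty+A_0$. The reduced pencil is \emph{Kronecker} if, for generic $\xi$, all the $A_t$ have the same rank.

For bilinear forms $\omega,\omega'$ that are skew-symmetric, and for small $\varepsilon\ne0$, a Schur complement shows that
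\begin{equation}\label{schur}
\rank(\omega+\varepsilon\omega')\ge\rank\omega+\rank(\omega'|_{\ker\omega}).
\end{equation}
In particular, if $\omega$ has maximal rank in a linear family, then every form of the family vanishes on $\ker\omega$.

\begin{Lemma}\label{kernel}
Let $\lambda\in\C\cup\{\infty\}$. Projection to $\m^\C$ maps $\ker\omega_\lambda$ onto $\ker A_\lambda$, with kernel $\s^\C$. For fixed $\lambda$ and generic $\xi$ we have $[\ker\omega_\lambda,\ker\omega_\lambda]_\lambda\subset\s^\C$.
\end{Lemma}

\begin{proof}
For $k\in\kk$ we have $\omega_\lambda(k,y)=\langle[\xi,k],y\rangle$. So $\kk^\C$ is isotropic, it meets $\ker\omega_\lambda$ in $\s^\C$, and its skew-orthogonal is $(\kk\oplus E)^\C$. The radical of $\omega_\lambda$ on this last space is $\kk^\C+\ker\omega_\lambda$, which gives the first claim. The forms $\omega_\lambda$ depend linearly on $\xi\in\m$. By \eqref{schur}, the derived algebra of the subalgebra $\ker\omega_\lambda$ is then orthogonal to $\m$, so it lies in $\s^\C$.
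\end{proof}

For $t\notin\Spec n$ we have $\varphi_t\ker\omega_t=(\g^\C)^{L(t)}$. Hence $A_\infty$ has maximal rank in the pencil when $\xi$ is generic. Let $r$ be its corank, and let $\perp$ in $E^\C$ refer to $A_\infty$. The Jordan--Kronecker theorem \cite{Th} gives a decomposition $E^\C=E_{\rm Kr}\oplus\bigoplus_\lambda E_\lambda$, orthogonal for all $A_t$, with the following properties.
\begin{itemize}\itemsep=0pt
\item The kernels of any infinite set of forms $A_t$ of corank $r$ span one and the same subspace $C\subset E_{\rm Kr}$. It contains $\ker A_\infty$, and $C^\perp=C\oplus\bigoplus_\lambda E_\lambda$.
\item We have $E_\lambda\ne0$ exactly when $\corank A_\lambda>r$. On $E_\lambda$ the form $A_\infty$ is non-degenerate and $A_t(x,y)=A_\infty((t-J)x,y)$, with $J-\lambda$ nilpotent.
\item The kernel of $A_t$ over the field $\C((t-\lambda))$ lies in $C\otimes\C((t-\lambda))$.
\end{itemize}

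Let $\B\subset\mathcal F$ be generated by the functions $\xi\mapsto F(L(t))$, where $F\in\R[\g]^G$ and $t\in\R\setminus\Spec n$. It contains the Laurent coefficients of these functions at $t=\infty$. Taking $F(x)=\langle x,x\rangle$, we see that it contains $\langle\xi,\xi\rangle$ and
\[
q_N(\xi)=\langle(n+n^*)\xi,\xi\rangle .
\]
This is the Hamiltonian of the geodesic flow studied in \cite[Theorem~5.4]{LP}. It becomes positive definite when a large multiple of the identity is added to $N$.

\begin{Lemma}\label{core}
For generic $\xi$ the gradients of $\B$ span $C$. In particular $\B$ is commutative, and $2\ddim\B=\dim E+r-\sum_\lambda\dim E_\lambda$.
\end{Lemma}

\begin{proof}
For all but finitely many real $t$, the centralizer of $L=L(t)$ has the least dimension possible for an element of $\m$. Then $[\g^L,\g^L]\subset\kk$ by \eqref{schur}. So $\g^L$ is the sum of its centre and a subspace of $\kk$. The centre is spanned by the vectors $\nabla F(L)$, as for any element of a compact Lie algebra. By Lemma~\ref{kernel}, $\ker A_t$ is spanned by the vectors $(t-n)^{-1}(\nabla F(L))_\m$, which are the gradients of the functions $F(L(t))$.
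\end{proof}

\section{Algebraic criterion of kroneckerity in the general case}\label{s4}

\begin{Theorem}\label{main}
Let $G$ be a compact connected Lie group, $K$ a closed subgroup and $N$ any invariant Nijenhuis tensor on $G/K$. For generic $\xi\in\m$ and all $\lambda\in\C\cup\{\infty\}$ simultaneously,
\[
\corank A_\lambda=\ind\g_\lambda-\rk\s .
\]
In particular $r=\rk\g-\rk\s$, and the reduced pencil is Kronecker if and only if $\ind\g_\lambda=\rk\g$ for every eigenvalue $\lambda$ of $N$.
\end{Theorem}

\begin{proof}
For the finitely many $\lambda\in\Spec n\cup\{\infty\}$, combine Lemma~\ref{kernel} with Lemma~\ref{index} below. For all other $\lambda$, Lemma~\ref{moving} gives $\dim\ker\omega_\lambda=\dim\ker\omega_\infty$, while $\ind\g_\lambda=\ind\g_\infty$.
\end{proof}

\begin{Lemma}\label{index}
For fixed $\lambda$ and generic $\xi$ we have $\dim\ker\omega_\lambda=\ind\g_\lambda+\dim\s-\rk\s$.
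\end{Lemma}

\begin{proof}
Write $\q=\g_\lambda$ and $\omega^\zeta(x,y)=\langle\zeta,[x,y]_\lambda\rangle$ for $\zeta\in\g^\C\cong\q^*$. We shall use twice the following fact. If a subspace of the dual of a Lie algebra is transversal to a coadjoint orbit at some point, then the orbits through it fill an open set, so it contains regular elements.

Let $\tor_0$ be a Cartan subalgebra of $\s^\C$. Let $\q_0$ be its centralizer in $\q$, and $\q_1$ the sum of the non-zero weight spaces. For $\zeta\in\q_0$, in particular for $\zeta=\xi$, the spaces $\q_0$ and $\q_1$ are $\omega^\zeta$-orthogonal. We have $\ker\omega^\xi\subset(\kk\oplus E)^\C$ and $E\subset\q_0$. Hence the kernel of $\omega^\xi$ on $\q_1$ is $\s^\C\cap\q_1$, which has dimension $\dim\s-\rk\s$.

Take $\eta\in\tor_0$ regular in $\s^\C$. By \eqref{schur}, $\omega^{\xi+\varepsilon\eta}$ is non-degenerate on $\q_1$. The same is then true for generic $\zeta\in\q_0$, and $\q_0\subset\q^*$ is transversal to the orbit of such a $\zeta$. Therefore $\ind\q=\ind\q_0$.

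It remains to see that $\xi$ is regular in $\q_0^*$. Put $\m_0=\m^\C\cap\q_0$. For $\zeta\in\m_0$ near $\xi$ the rank of $\omega^\zeta$ is constant, since $\xi$ is generic in $\m$. Neither block can drop in rank near $\xi$, so both ranks are constant. Thus $\omega^\xi|_{\q_0}$ has maximal rank among the $\omega^\zeta|_{\q_0}$ with $\zeta\in\m_0$.

For $\eta\in\tor_0$ and $x,y\in\q_0$ we have $\langle\eta,[x,y]_t\rangle=\langle[\eta,\varphi_tx],\varphi_ty\rangle=0$, and likewise for $t=\infty$. So the rank at $\xi$ is also maximal on $\m_0+\tor_0$. The annihilator of $\m_0+\tor_0$ in $\q_0$ meets the stabilizer of $\xi$ in $\s^\C\cap\q_0\cap\tor_0^\perp=0$. Hence $\m_0+\tor_0$ is transversal to the orbit of $\xi$ in $\q_0^*$, and $\xi$ is regular.
\end{proof}

\begin{Lemma}\label{moving}
For generic $\xi$ we have $\dim(\g^\C)^{L(t)}=\dim\g^\xi$ for all $t\in\C\setminus\Spec n$.
\end{Lemma}

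\begin{proof}
Let $\Omega\subset\m^\C$ be the open set where the centralizer in $\kk^\C$ has minimal dimension. Let $\Sigma\subset\Omega$ be the set where the centralizer in $\g^\C$ does not have minimal dimension. Since $n^*$ commutes with $K$, the curve $L(t)$ stays in $\Omega$. It suffices to prove that $\Sigma$ has codimension at least $2$. Indeed, the points $(t-n^*)\zeta$ with $t\in\C$ and $\zeta\in\Sigma$ then lie in a proper subvariety of $\m^\C$.

Consider the action map $G^\C\times\Omega\to\g^\C$. The image of its differential at $(e,\zeta)$ is $\m^\C+[\g^\C,\zeta]$, the orthogonal of the centralizer of $\zeta$ in $\kk^\C$. So the map has constant rank. Let $Z$ be the closure of its image and $d$ the largest dimension of an orbit in $Z$.

The image of $Z$ under the adjoint quotient has dimension at most $\dim Z-d$. Each fibre of the adjoint quotient consists of finitely many orbits \cite{Ko}, and these have even dimension. So the union of the orbits in $Z$ of dimension less than $d$ has dimension at most $\dim Z-2$. Its preimage is $G^\C\times\Sigma$, which has codimension at least $2$ because the rank is constant.
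\end{proof}

\begin{Remark}\label{reductive}
The proof of Theorem~\ref{main} did not use that $n$ is real, and its conclusion holds on a Zariski open subset of $\m^\C$. Every pair of reductive algebraic groups $K\subset G$ over $\R$ or $\C$ becomes, over $\C$, the complexification of a compact pair. So the theorem holds for all such pairs.
\end{Remark}

For compact groups only the real eigenvalues have to be checked.

\begin{Theorem}\label{nonreal}
If $\lambda$ is a non-real eigenvalue of $N$, then $\ind\g_\lambda=\rk\g$.
\end{Theorem}

\begin{proof}
Let $T$ be the torus of Lemma~\ref{norm}, with complexified Lie algebra $\tor$, root vectors $e_\alpha$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$. Then
\[
\Lambda_\lambda=\Lambda^0\oplus\bigoplus_\alpha\tau^{a_\alpha}\OO e_\alpha,\qquad \Lambda^0\subset\tor[[\tau]],\quad a_\alpha\ge0 .
\]
The map $\g\to\g_\OO/\Lambda_\lambda$ is onto and $T$-equivariant. So the real plane of the roots $\pm\alpha$ maps onto a complex space of dimension $a_\alpha+a_{-\alpha}$. Hence $a_\alpha+a_{-\alpha}\le1$.

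Let $R_1$ be the set of roots with $h_\alpha\in\Lambda^0$, and let $\tor_1$ be the span of these $h_\alpha$. Then $R_1$ is the root system of the derived algebra $\mathfrak l$ of a Levi subalgebra. We have $\Lambda^0=\tor_1[[\tau]]\oplus\Lambda^1$, where $\Lambda^1$ commutes with $\mathfrak l$. The inequality above gives $\Lambda_\lambda\cap\mathfrak l[[\tau]]=\mathfrak p+\tau\mathfrak l[[\tau]]$ for a parabolic subalgebra $\mathfrak p\subset\mathfrak l$.

If $\alpha\notin R_1$, then $a_\alpha+a_{-\alpha}=1$, and $\tau h_\alpha$ lies in $\Lambda^0$ but not in $\tor_1[[\tau]]+\tau\Lambda^0$. So there is $\zeta\in\g_\lambda^*$ which vanishes on $\tor_1$ and on the root spaces, but on none of these $\tau h_\alpha$. The stabilizer of $\zeta$ is the direct sum of $\mathfrak p\ltimes(\mathfrak l/\mathfrak p)$ and the abelian algebra $\Lambda^1/\tau\Lambda^1$, which has dimension $\rk\g-\rk\mathfrak l$.

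Panyushev and Yakimova proved that $\ind(\mathfrak p\ltimes\mathfrak l/\mathfrak p)=\rk\mathfrak l$ for every parabolic subalgebra of a semisimple Lie algebra \cite{PY1}. So the stabilizer has index $\rk\g$. By \eqref{schur}, which here is Vinberg's inequality, $\ind\g_\lambda\le\rk\g$.
\end{proof}

\section{The Jordan part of the reduced pencil}\label{s5}

For an eigenvalue $\lambda$ consider the skew form
\[
\sigma_\lambda(X,Y)=\res_\lambda\langle L,[X,Y]\rangle=\langle\xi,\rho_\lambda[X,Y]\rangle
\]
on $\g_\OO$. The subalgebra $\Lambda_\lambda$ is isotropic for it. For real $\lambda$ put
\[
D_\lambda=\{x\in\m_\lambda:\sigma_\lambda(x,\Lambda_\lambda)=0\},\qquad c_\lambda=\tfrac12\rank(\sigma_\lambda|_{D_\lambda}),
\]
with $\xi$ generic. For a subalgebra $\h\subset\g$ and generic $w\in\h^\perp$ put
\[
c(\g,\h)=\tfrac12\dim[\g,w]-\dim[\h,w].
\]
If $\h$ belongs to a closed subgroup $H$, this number is the complexity of $G^\C/H^\C$, that is, the least codimension of an $H^\C$-orbit in the flag variety \cite{Pan}. It then vanishes exactly when $H$ is spherical.

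\begin{Theorem}\label{jordan}
For generic $\xi$, with $\lambda$ running over the real eigenvalues of $N$, we have
\[
C^\perp=C+\sum_\lambda D_\lambda,\qquad C^\perp/C=\bigoplus_\lambda D_\lambda/\rad D_\lambda ,
\]
and the second sum is orthogonal. Moreover $\dim E_\lambda=2c_\lambda$, so that
\[
\ddim\B=\tfrac12(\dim E+r)-\sum_\lambda c_\lambda .
\]
If $\lambda$ is semisimple, then $c_\lambda=c(\g,\h_\lambda)$.
\end{Theorem}

\begin{proof}
\emph{Step 1: $D_\lambda\subset C^\perp$.} For polynomials $X,Y\in\g^\C[t]$, the sum of $\sigma_\kappa(X,Y)$ over all eigenvalues $\kappa$ is the coefficient of $t^{-1}$ in the expansion of $\langle L,[X,Y]\rangle$ at infinity. Let $x\in D_\lambda$ and $y\in\g$. The polynomial $t^jy-n^jy_\m$ lies in every $\Lambda_\kappa$, and $x\in\Lambda_\kappa$ for $\kappa\ne\lambda$. Hence
\[
\langle(n^*)^j\xi,[x,y]\rangle=\langle\xi,[x,n^jy_\m]\rangle,\qquad j\ge0 .
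\]
The case $j=0$ says that $x\in E$. Together these equations say that $[L,x]=(t-n^*)^{-1}[\xi,x]$. So for $f=F(L(t))$ we get
\[
A_\infty(x,\nabla f)=df([\xi,x])=\langle\nabla F(L),[L,x]\rangle=0 .
\]
By Lemma~\ref{core}, $x\in C^\perp$. Also $A_\infty=\sum_\kappa\sigma_\kappa$ on $E$. It follows that $A_\infty=\sigma_\lambda$ on $D_\lambda$, and that different $D_\lambda$ are orthogonal.

\emph{Step 2: $E_\lambda\subset C+D_\lambda$.} By Theorems~\ref{main} and~\ref{nonreal}, $E_\lambda=0$ unless $\lambda$ is a real eigenvalue. Let $v\in E_\lambda$ and $y=(t-J)^{-1}v$. Then $\res_\lambda y=v$ and $A_t(y,\cdot)=A_\infty(v,\cdot)$.

The functional $\omega_t(y,\cdot)-\langle[\xi,v],\cdot\rangle$ vanishes on $\kk\oplus E$. By the proof of Lemma~\ref{kernel} it equals $-\omega_t(k,\cdot)$ for some $k\in\kk^\C((\tau))$. Put $X=\varphi_t(y+k)$. For $z\in\g_\OO$,
\[
\langle L,[X,\varphi_tz]\rangle=\omega_t(y+k,z)=\langle[\xi,v],z\rangle\in\OO .
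\]
By Lemma~\ref{local} below, $X=X'+X''$ with $X'\in\g_\OO$ and $[X'',L]=0$. Then $\varphi_t^{-1}X''\in\ker\omega_t$, so its $\m$-component lies in $C\otimes\C((\tau))$. Taking residues in $y=(\varphi_t^{-1}X)_\m$ gives $v\in\rho_\lambda(X')+C$. Finally $\sigma_\lambda(X',\Lambda_\lambda)=0$ and $X'-\rho_\lambda(X')\in\Lambda_\lambda$, so $\rho_\lambda(X')\in D_\lambda$.

\emph{Step 3: dimensions.} By the first two steps, the mutually orthogonal images of the $D_\lambda$ span the symplectic space $C^\perp/C$. This gives the decomposition. Step 2 gives $\dim E_\lambda\le2c_\lambda$, and the sums over $\lambda$ agree, so equality holds. The formula for $\ddim\B$ follows from Lemma~\ref{core}.

If $\lambda$ is semisimple, then $w=\res_\lambda L$ is generic in $\h_\lambda^\perp$. The form $\sigma_\lambda|_{D_\lambda}$ is the reduction of $\langle w,[\,,\,]\rangle$ by the isotropic subspace $\h_\lambda\subset\g$. Its rank is $\dim[\g,w]-2\dim[\h_\lambda,w]$.
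\end{proof}

\begin{Lemma}\label{local}
Let $\lambda$ be real and $\xi$ generic. If $X\in\g^\C((\tau))$ satisfies $\langle L,[X,\Lambda_\lambda]\rangle\subset\OO$, then $X$ is the sum of an element of $\g_\OO$ and an element commuting with $L$.
\end{Lemma}

\begin{proof}
The series $L$ has coefficients in the compact algebra $\g$, so it can be diagonalized, as in Rellich's theorem. Indeed, suppose that $L$ is not central, and let $a$ be the leading coefficient of its component in $[\g,\g]$. Since $\g=\g^a\oplus[\g,a]$, successive conjugations by elements $\exp\ad(\tau^jx_j)$, $j\ge1$, move $L$ into $\g^a((\tau))$. Now use induction on the dimension.

Undoing the conjugation, we get a copy $\tor\oplus\bigoplus_\alpha\C e_\alpha$ of $\g^\C$ inside $\g_\OO$. It generates $\g_\OO$ freely over $\OO$, and $L\in\tor((\tau))$. Let $d_\alpha\ge0$ be the order of the pole of $\alpha(L)$, with $d_\alpha=0$ if there is no pole.

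The forms $\sigma_\lambda$ depend linearly on $\xi$ and factor through a finite-dimensional quotient of $\g_\OO$. By \eqref{schur}, the kernel $\mathfrak z$ of $\sigma_\lambda$ satisfies $\rho_\lambda[\mathfrak z,\mathfrak z]=0$, that is, $[\mathfrak z,\mathfrak z]\subset\Lambda_\lambda$. This kernel contains $\tor$ and $\tau^{d_\alpha}e_\alpha$. Therefore
\begin{equation}\label{roots}
\tau^{d_\alpha}e_\alpha\in\Lambda_\lambda\qquad\text{for every root }\alpha .
\end{equation}

We claim that $\alpha(L)\in\tau\OO$ implies $\alpha(L)=0$. Let $\mathfrak f$ and $\mathfrak f_0\subset\mathfrak f$ be the semisimple complex Lie algebras generated by the $e_\alpha$ with $\alpha(L)\in\tau\OO$ and with $\alpha(L)=0$, respectively. By \eqref{roots}, $\mathfrak f\subset\Lambda_\lambda$. It maps injectively to $\g_\lambda=\Lambda_\lambda/\tau\Lambda_\lambda$. Its image lies in $\ker\omega_\lambda$, since $[L,\mathfrak f]\subset\tau\g_\OO$. As $\mathfrak f$ is perfect, Lemma~\ref{kernel} gives $\dim\mathfrak f\le\dim[\s,\s]$. On the other hand $\s$ commutes with $L$, so $\dim[\s,\s]\le\dim\mathfrak f_0$. Thus $\mathfrak f=\mathfrak f_0$, as claimed.

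Consequently $\tau^{d_\alpha}\alpha(L)$ is a unit of $\OO$ whenever $\alpha(L)\ne0$. Write $X=X_0+\sum X_\alpha e_\alpha$ with $X_0\in\tor((\tau))$. Applying the hypothesis to $\tau^{d_\alpha}e_{-\alpha}$ gives $\tau^{d_\alpha}\alpha(L)X_\alpha\in\OO$. So $X_\alpha\in\OO$ unless $e_\alpha$ commutes with $L$.
\end{proof}

In particular, if the real eigenvalues of $N$ are semisimple, the pencil is Kronecker exactly when $c(\g,\h_\lambda)=0$ for each of them. This description fails for Jordan blocks.

\begin{Example}
Let $K$ be trivial and $\g$ simple of rank at least $2$. Take orthogonal elements $a$ and $b\neq0$ of a Cartan subalgebra, with $a$ regular. The operator $nx=\langle a,x\rangle b$ satisfies \eqref{nij} and $n^2=0$, and $L=t^{-1}\xi+t^{-2}\langle b,\xi\rangle a$. The algebra $\B$ contains $\langle b,\xi\rangle^2$. Up to powers of $\langle b,\xi\rangle$ it contains all $a$-shifts of the invariants, and these form a complete family \cite{Bo}. So the pencil is Kronecker, although $\h_0=\R b$ is not spherical.
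\end{Example}

\section{Applications: integrable geodesic flows}\label{s6}

We now construct the missing integrals. Adding Casimir functions of the exceptional brackets is an idea of Bolsinov \cite{Bo}. The point here is to obtain enough global polynomials, including when $N$ has Jordan blocks or $\h_\lambda$ generates a non-closed subgroup.

Let $\lambda$ be a real eigenvalue. Let $H_\lambda$ be the closure of the connected subgroup with Lie algebra $\h_\lambda$, and $\widehat\h_\lambda$ the Lie algebra of $H_\lambda$. By Lemma~\ref{realstr}, $H_\lambda$ preserves $W_\lambda$, commutes with $\nu$ and fixes $\nu W_\lambda$ pointwise. The same lemma shows that the maps
\[
w\mapsto w+[x,\nu w],\qquad x\in\g,
\]
form a unipotent group acting on $W_\lambda$, which $H_\lambda$ normalizes. Let $\Gamma_\lambda$ be the group generated by the two. The group $K$ normalizes $\Gamma_\lambda$, and its identity component lies in $H_\lambda$.

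Let $\J_\lambda$ be the algebra of polynomials on $W_\lambda$ invariant under $\Gamma_\lambda$ and $K$. We regard it as a subalgebra of $\mathcal F$ through the projection $\xi\mapsto w=\res_\lambda L$. If $\lambda$ is semisimple and $\widehat\h_\lambda=\h_\lambda$, then $\J_\lambda$ is the algebra of invariant polynomial functions on $T^*(G/KH_\lambda)$.

A family of functions on a symplectic manifold is \emph{complete} if its differentials span a coisotropic subspace at a generic point. A Hamiltonian system is integrable in the non-commutative sense if it has a complete family of integrals.

\begin{Theorem}\label{geod}
Let $G$ be a compact connected Lie group, $K$ a closed subgroup and $N$ any invariant Nijenhuis tensor on $G/K$. Let $q\in\B$, for instance $q=q_N$.
\begin{enumerate}\itemsep=0pt
\item[$1)$] The components of $\mu$ and the elements of $\B$ and of the $\J_\lambda$ form a complete family of integrals of $q$. Thus $q$ is integrable in the non-commutative sense by analytic integrals polynomial in momenta.
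\item[$2)$] Suppose that each real eigenvalue $\lambda$ satisfies one of the following conditions:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $c_\lambda\le1$;
\item[$(ii)$] $\lambda$ is semisimple, $\widehat\h_\lambda=\h_\lambda$, and $(G,KH_\lambda)$ is an integrable pair.
\end{enumerate}
Then $q$ is Liouville integrable in the same class.
\end{enumerate}
\end{Theorem}

\begin{proof}
1) Fix a real eigenvalue $\lambda$. The group $\Gamma_\lambda$ is a product of a compact and a unipotent linear group. By Rosenlicht's theorem \cite{PV}, the differentials of its rational invariants span the conormal space to a generic orbit. The numerator and denominator of a real rational invariant, written in lowest terms, transform by a real character. Such a character is trivial on a connected compact group and on a unipotent group. So polynomial invariants suffice. The group $K$ acts on these through a finite group, and passing to $K$-invariants does not change their transcendence degree. Hence the gradients of $\J_\lambda$ at a generic $\xi$ span
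\[
D_\lambda^+=\{y\in\m_\lambda:\langle y,[\widehat\h_\lambda,w]+[\g,\nu w]\rangle=0\}.
\]

For $Y=u+\tau x+\cdots\in\g_\OO$ and $y\in\m_\lambda$, the centrality of $\nu^2W_\lambda$ gives
\[
\sigma_\lambda(y,Y)=\langle y,[u,w]+[x,\nu w]\rangle .
\]
Since $\rho_\lambda(\tau\g_\OO)\subset\h_\lambda$, we have $\Lambda_\lambda\subset\h_\lambda+\tau\g_\OO\subset\h_\lambda+\Lambda_\lambda$. It follows that
\begin{equation}\label{dplus}
D_\lambda^+=\{y\in D_\lambda:\sigma_\lambda(y,\widehat\h_\lambda)=0\}.
\end{equation}
In particular $D_\lambda^+\subset C^\perp$, so $\J_\lambda$ commutes with $\B$.

For $u\in\widehat\h_\lambda$ the linear function $\langle u,w\rangle$ is $\Gamma_\lambda$-invariant. Indeed, by Lemma~\ref{realstr}, $[\widehat\h_\lambda,\widehat\h_\lambda]=[\h_\lambda,\h_\lambda]$ is orthogonal to $W_\lambda$, and $[u,\nu W_\lambda]=0$. So its gradient $\rho_\lambda(u)$ lies in $D_\lambda^+$. Also $\sigma_\lambda(y,u)=\sigma_\lambda(y,\rho_\lambda(u))$ for $y\in D_\lambda$, because $u-\rho_\lambda(u)\in\Lambda_\lambda$. By \eqref{dplus}, a vector of $D_\lambda$ orthogonal to $D_\lambda^+$ therefore lies in $D_\lambda^+$. Thus $D_\lambda^+$ is coisotropic in $D_\lambda$.

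By Theorem~\ref{jordan}, $C+\sum_\lambda D_\lambda^+$ is coisotropic in $E$. At a generic point of $T^*(G/K)$, the differentials of $\mathcal F$ and those of the components of $\mu$ span skew-orthogonal complements of each other. So the whole family is complete.

2) We choose in each $\J_\lambda$ a commutative subset whose gradients span a Lagrangian subspace of $D_\lambda/\rad D_\lambda$. If $c_\lambda=0$, take the empty set. If $c_\lambda=1$, the image of the coisotropic subspace $D_\lambda^+$ is non-zero, and one function suffices. In case $(ii)$, the form on $D_\lambda$ is the reduced canonical bracket of $T^*(G/KH_\lambda)$, and the subset exists by hypothesis.

By Theorem~\ref{jordan}, these subsets and $\B$ commute, and their gradients span a maximal isotropic subspace of $E$. For every adjoint orbit of a compact group, singular or not, some argument shift family is complete and commutative on that orbit \cite{Bo}. Take such a family for a generic orbit in the image of $\mu$ and pull it back by $\mu$. Adding it gives a complete commutative family on $T^*(G/K)$, as in \cite[Section~6.2]{BJrev}.
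\end{proof}

The family in item 1 contains $\langle\xi,\xi\rangle$, so its level sets are compact. By \cite{BJ}, every $q\in\B$ is therefore also Liouville integrable by smooth integrals.

\begin{Corollary}
If $N$ has no real eigenvalues, then the reduced pencil is Kronecker, and every $q\in\B$ is Liouville integrable by analytic integrals polynomial in momenta.
\end{Corollary}

This covers every compact homogeneous space with a $G$-invariant complex structure. For the normal metric on adjoint orbits the integrability is known \cite{MP,BJrev}.

Next consider Onishchik's table of decompositions $\g=\g_1+\g_2$ of simple compact Lie algebras, as printed in \cite[Example~2.12]{LP}. It has seventeen rows, of which rows 2 and 7 are treated in \cite{LP}. Let $K$ be the connected subgroup with Lie algebra $\g_1\cap\g_2$. Let $N$ be the tensor with two distinct real eigenvalues defined by the decomposition.

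\begin{Corollary}
For every row, $q_N$ is integrable in the non-commutative sense by integrals polynomial in momenta, and $\B$ falls short of completeness by exactly $c(\g,\g_2)$ functions. For rows $1$--$7$ and $14$--$17$, both $q_N$ and the normal metric are Liouville integrable in this class.
\end{Corollary}

\begin{proof}
The subalgebras $\h_\lambda$ are $\g_1$ and $\g_2$. In every row $\g_1$ is symmetric or is $G_2\subset B_3$, so it is spherical \cite{Kr}. In the rows named, $\g_2$ is symmetric or has codimension one in a symmetric subalgebra, so $c(\g,\g_2)\le1$. Apply Theorems~\ref{jordan} and~\ref{geod}.
\end{proof}

\section{Concluding remarks}\label{s7}

It was suggested in \cite{LP} that $\B$ might be completed by Noether integrals of additional symmetries. The linear functions $\langle u,w\rangle$ in the proof of Theorem~\ref{geod} are of this kind, but in general such integrals do not suffice. In row 11 we have $G/K=\mathrm{SO}(16)/\mathrm{Spin}(7)$ and $c(\g,\g_2)\ge56-36=20$. The $K$-module $\R^{16}$ is the sum of inequivalent irreducible modules of real type, of dimensions $1$, $7$ and $8$. So $\g=\Lambda^2\R^{16}$ has no non-zero $K$-fixed vector, and there is no non-zero invariant function linear in momenta.

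We have not proved polynomial Liouville integrability for all $N$. For $N=\mathrm{id}$, extending $\B$ to a complete commutative subalgebra of $\mathcal F$ is exactly the Bolsinov--Jovanovi\'c conjecture. Theorem~\ref{geod} shows that this conjecture is the only obstacle when the real eigenvalues are semisimple and the subalgebras $\h_\lambda$ generate closed subgroups.

Finally, Remark~\ref{reductive} replaces compactness in Theorem~\ref{main} by reductivity of $G$ and $K$. We do not know whether the corank formula holds for every closed subgroup $K$ of a reductive group. Theorems~\ref{nonreal}, \ref{jordan} and~\ref{geod} use compactness in an essential way.

\end{document}
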